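\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\Saff}{\widetilde{S}_n}
\newcommand{\bla}{{\bm{\lambda}}}
\newcommand{\bal}{{\bm{\alpha}}}
\newcommand{\Nw}{\dot{N}}
\newcommand{\Ns}{\ddot{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{Move-reduced graphs on a torus via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
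\subjclass[2020]{Primary: 05C10. Secondary: 13F60, 20F55.}
\keywords{Bipartite graphs on a torus, plabic fences, cyclic shifts, averaging.}

\begin{abstract}
We give a short proof of the theorems of Galashin and George that characterize move-reduced bipartite graphs on a torus and classify them up to moves. The theory of conjugacy classes in affine Weyl groups is replaced by a computation with one Fourier coefficient.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\T=\R^2/\Z^2$. We consider finite bipartite graphs embedded in $\T$, up to isotopy, together with two local moves. Each move takes place in a disk and is allowed with either coloring.
\begin{enumerate}[label=(M\arabic*)]
\item Suppose that two opposite vertices of a square face are trivalent, with neighbors $w_1,w_2,w_3$ and $w_3,w_4,w_1$, and that $w_1,w_3$ have degree at least three. Replace these two vertices by two vertices with neighbors $w_4,w_1,w_2$ and $w_2,w_3,w_4$.
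\item Contract both edges at a bivalent vertex whose neighbors are distinct and are not leaves, or undo such a contraction.
\end{enumerate}
We write $\Gamma\sim\Gamma'$ if $\Gamma$ and $\Gamma'$ are \emph{move-equivalent}, that is, connected by a sequence of moves. A graph is \emph{move-reduced} if no graph in its class has a leaf or a \emph{bigon}, meaning a disk face bounded by two edges. These are the places where the reductions (R1)--(R3) of~\cite{GG} apply.

Galashin and George~\cite{GG} proved that move-reduced graphs can be recognized by counting faces, and that their classes are determined by a decorated Newton polygon and one residue. This extends work of Postnikov~\cite{Pos} and Thurston~\cite{Thu} on the disk and of Goncharov and Kenyon~\cite{GK} on the torus. The aim of this paper is to give a simpler proof of both theorems, in full generality. We rely on two outside results: the classification of reduced graphs in a disk (Theorem~\ref{thm:disk}) and the Matsumoto--Tits word property (Section~\ref{sec:words}).

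The main idea is the following. Draw the strands as closed polygonal curves, and repeatedly move every vertex one third of the way to the next one. Each curve approaches a line, and its deviation from that line approaches a small sine wave. The crossings of such waves are easy to count, and the count gives the formula for the number of faces. Once the cyclic order of parallel lines is fixed, the waves form a connected family, and this gives the classification.

\section{Main results}\label{sec:main}

The definitions and the two theorems in this section are those of~\cite[Section~1]{GG}.

\subsection{Decorated polygons}
For a nonzero vector $v=(a,b)\in\Z^2$, put $|v|:=\gcd(a,b)$. Let $N$ be a convex lattice polygon, taken up to translation and possibly a segment or a point. We view its sides as vectors, directed counterclockwise. A \emph{weak decoration} $\bla$ assigns a partition $\lambda^e$ of $|e|$ to each side $e$. A \emph{strong decoration} $\bal$ assigns a \emph{cyclic composition} $\alpha^e$ of $|e|$, i.e., a tuple of positive integers with sum $|e|$, taken up to rotation. We write $\Nw=(N,\bla)$ and $\Ns=(N,\bal)$.

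The \emph{excess} $\exc$ of a decoration is the sum of $k-1$ over all of its parts $k$. For a cyclic composition $\alpha$, let $\rot(\alpha)$ be the sum of the shortest block of which $\alpha$ is a repetition. Thus $\rot((3,1,3,1))=4$ and $\rot((5))=5$. Set
\[
\Phi(\Nw):=2\Area(N)+\exc(\bla),\qquad d(\bal):=\gcd\{\rot(\alpha^e)\mid e\text{ is a side of }N\}.
\]

\subsection{Move-reduced graphs}
A \emph{strand} of $\Gamma$ is a closed walk that takes the sharpest right turn at each black vertex and the sharpest left turn at each white one. We draw strands as smooth curves through the midpoints of the edges. Every edge is passed twice, in opposite directions, and the two passages cross there. Every corner at a vertex is passed once.

The homology classes $[S]\in\Z^2$ of the strands add up to zero. Placed end to end in order of direction, the nonzero ones bound the \emph{Newton polygon} $N$. An \emph{$e$-strand} is a strand whose class is a positive multiple of the side $e$, and two $e$-strands are called \emph{parallel}. The numbers $|[S]|$ for the $e$-strands form a partition $\lambda^e$. This defines $\Nw(\Gamma)=(N,\bla)$. A move changes the strands only by a homotopy inside a disk, so it preserves $\Nw(\Gamma)$.

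A face is \emph{contractible} if it is a disk. A connected component of $\Gamma$ is \emph{contractible} if it lies in a disk.

\begin{theorem}[{\cite[Theorem~1.3]{GG}}]\label{thm:red}
Suppose that $\Gamma$ has a perfect matching. Then $\Gamma$ is move-reduced if and only if it has no leaves, no contractible components, and exactly $\Phi(\Nw(\Gamma))$ contractible faces. In that case, distinct parallel strands have no vertex or edge in common.
\end{theorem}

\subsection{Move-equivalence classes and the modular invariant}\label{sec:def_mu}
Let $\Gamma$ be move-reduced with a perfect matching. Since the $e$-strands are disjoint, crossing them from right to left puts them in a cyclic order $S_1,\dots,S_m$. The cyclic compositions $\alpha^e=(|[S_1]|,\dots,|[S_m]|)$ define $\Ns(\Gamma)=(N,\bal)$.

Choose $S_1$ so that this tuple is lexicographically maximal. Label the regions cut out by the $e$-strands with residues $\gamma^e\in\Z/|e|\Z$, so that the label grows by one across an $e$-strand from right to left, and the annular region between $S_m$ and $S_1$ has label $1$. The labels along the right of $S_1$ then form the interval $[1,\alpha^e_1]$, and so on, as in~\cite[Section~1.4]{GG}. The \emph{modular invariant} is
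\[
\mu(\Gamma):=\sum_e\gamma^e(F)\in\Z/d(\bal)\Z,
\]
where $F$ is any face. We check in Section~\ref{sec:mu} that these definitions make sense.

\begin{theorem}[{\cite[Proposition~1.7 and Theorem~1.9]{GG}}]\label{thm:eq}
Two move-reduced graphs with perfect matchings are move-equivalent if and only if they have the same $\Ns$ and the same $\mu$. Every strongly decorated polygon $(N,\bal)$ occurs with every value of $\mu$, and hence accounts for exactly $d(\bal)$ classes.
\end{theorem}

If $N$ is a point, the only such graph is the empty one (Proposition~\ref{prop:fence}), and $d(\bal)$ is to be read as $1$.

\subsection{Overview of the proof}
Section~\ref{sec:disk} collects what we need about the disk. In Section~\ref{sec:fence}, we cut $\T$ along a curve that meets as few edges as possible, and peel off bridges until only parallel wires remain. This turns a move-reduced graph into a fence, which is described by two affine permutations. In Section~\ref{sec:avg}, averaging brings any affine permutation to a normal form. In Section~\ref{sec:proofs}, we obtain a list of graphs $\Gamma_c(\Ns)$, $c\in\Z$, that meets every class, and we read off both theorems from it.

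\subsection{Previous results}
The passage from graphs to pairs of affine permutations is due to Fock and Marshakov~\cite{FM}. The proof in~\cite{GG} reaches it through triple-crossing diagrams. It then uses a theorem of He and Nie~\cite{HN14} to descend to minimal length in a conjugacy class, a linear differential equation to straighten the curves, a result of Marquis~\cite[Proposition~A]{Mar} to treat each slope, and a block-shifting argument to combine the slopes. As noted in~\cite{GG}, the resulting classification of affine permutations also follows from the general theorem~\cite[Theorem~B]{Mar}. Section~\ref{sec:avg} replaces all of this, and uses nothing about conjugacy classes.

Our averaging map is a discrete version of the differential equation in~\cite[Section~4.4]{GG}. Only the limiting lines are used there. The simplification comes from keeping the next term, uniformly in families. Following a linear flow to its dominant eigenspace is an idea that He and Nie~\cite{HN12} used for finite Coxeter groups, and the Fourier analysis of averaged polygons goes back to Darboux~\cite{Dar}. For the removal of crossings from ordinary curves on surfaces, see~\cite{dGS}.

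We work with bipartite graphs throughout, so the translation in~\cite[Appendix~A]{GG} is not needed. We have kept several ideas from~\cite[Sections~3 and~6]{GG}, and we reprove them where they occur. These are the removal of strands that return to a cut, the turning number argument, the area formula~\eqref{eq:Phi}, and the use of uncrossing to contradict minimality.

\section{Plabic graphs in the disk}\label{sec:disk}

In this section and the next, every vertex has degree at least two. We use an edge with ends of the same color as shorthand for a path through a bivalent vertex of the other color. With this convention, (M1)--(M2) generate the usual equivalence of leafless plabic graphs~\cite[Section~7.1]{FWZ}: square moves, insertion and removal of bivalent vertices, and contraction and uncontraction of unicolored edges. Crossings of strands always refer to the bipartite form of the graph. We shall use the following observation several times.
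\begin{equation}\label{eq:split}
\text{\emph{Two passages through the same vertex can be made to cross at an edge.}}
\end{equation}
Indeed, uncontract the vertex along the two corners that they use.

A graph in a disk may also have \emph{legs}, which are edges ending at distinct boundary points. Its \emph{trip permutation} $\pi$ sends the start of each non-closed strand to its end. The graph is \emph{reduced} if no move-equivalent graph has a bigon. The part of a move-reduced graph inside a disk in $\T$ is reduced. Here and below, all cuts avoid vertices and are transverse to edges, and we subdivide edges so that each leg has an interior endpoint.

\begin{theorem}[Postnikov, Thurston]\label{thm:disk}
Consider graphs in a disk in which every component reaches the boundary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Such a graph is reduced if and only if no strand is closed, no strand passes an edge twice, and no two strands pass two common edges in the same order.
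\item Every permutation without fixed points is the trip permutation of a reduced graph, and this graph is unique up to move-equivalence.
\end{enumerate}
\end{theorem}

See~\cite[Theorems~13.2 and~13.4, Corollary~14.7]{Pos} and~\cite[Theorems~3, 5 and~7]{Thu}. The leafless form stated here is in~\cite[Sections~7.1 and~7.8]{FWZ}.

A \emph{bridge} between two neighboring edges is an edge joining trivalent vertices of opposite colors, one placed on each of them. It exchanges the two strands that run along these edges in one direction, and does not divert the two that run in the other direction. The coloring decides which direction is which. The next lemma packages the standard technique of bridge removal; cf.~\cite[Lemma~13.5]{Pos} and~\cite[Lemma~12]{Thu}.

\begin{lemma}\label{lem:disk}
Let $G$ be a reduced graph in a disk, and let $I$ be a boundary arc.
\begin{enumerate}[label=\textup{(\alph*)}]
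\item Every component of $G$ reaches the boundary. No strand is closed or visits a vertex twice.
\item If some strand has both ends on $I$, then after moves, $I$ can be pushed into the disk, keeping its endpoints fixed, so that it meets fewer edges.
\item If no strand has both ends on $I$, and two strands starting on $I$ share a vertex, then after moves, two consecutive legs on $I$ are joined by a bridge.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that some component misses the boundary, and take an innermost one. Severing one of its outer edges gives a reduced graph with two legs in a smaller disk. By Theorem~\ref{thm:disk}, this graph is a path. So the component is a cycle bounding a face, and it contracts to a bigon, which is impossible. The second assertion follows from Theorem~\ref{thm:disk}(i) and~\eqref{eq:split}.

For (b) and (c), we make three observations. Suppose that $i,j,\pi(i),\pi(j)$ are distinct. Call the strands from $i$ and $j$ \emph{linked} if their ends occur around the circle, in one of the two directions, in the order $i,j,\pi(i),\pi(j)$. Call them \emph{aligned} if the order is $i,j,\pi(j),\pi(i)$.

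\emph{(1) In a reduced graph, aligned strands share no vertex.} Otherwise, by~\eqref{eq:split}, we may assume that they cross. Let $\eps_1,\dots,\eps_r$ be the crossings along the first strand. Then $r$ is even, and the second strand meets them in the reverse order. Switching strands at $\eps_1$ gives a curve from $i$ to $\pi(j)$, and switching at $\eps_r$ gives a curve from $j$ to $\pi(i)$. These curves are disjoint, yet their ends interlace.

\emph{(2) If the strands from $i$ and $i+1$ are linked, then after moves, they begin with a bridge that exchanges them.} Swap the values $\pi(i)$ and $\pi(i+1)$, and take a reduced graph for the new permutation. Its strands from $i$ and $i+1$ are disjoint by (1). Attach a bridge that exchanges them. The bridge is their only common edge, and each of the two new legs is the first edge of one strand and the last edge of another. By Theorem~\ref{thm:disk}, the result is reduced and move-equivalent to $G$.

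\emph{(3) If $\pi(i)=i+1$, then after moves, legs $i$ and $i+1$ meet at a vertex of degree at most three.} If $\pi(i+1)=i$, take a reduced graph on the other boundary points and add a path from $i$ to $i+1$. Otherwise, omit the strand from $i$, merge $i$ and $i+1$ into one point, and take a reduced graph for the resulting permutation. Fork its leg at the merged point, using a trivalent vertex of the color that sends $i$ to $i+1$. In both cases the only new edges are legs, and Theorem~\ref{thm:disk} applies as in (2).

(b) Among the strands with both ends on $I$, choose one whose ends are closest. By symmetry, assume that it goes from $i$ to $j>i$. If $j>i+1$, then the strand from $i+1$ ends outside $[i,j]$, so the two are linked. Push $I$ past the bridge given by (2). It meets as many edges as before, and in the smaller disk a strand goes from $i+1$ to $j$. By induction, we may assume that $j=i+1$. Now push $I$ past the vertex given by (3).

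(c) Any two strands starting on $I$ are linked or aligned. By (1), some pair is linked. Hence some consecutive pair is linked, and (2) applies.
\end{proof}

\section{Reduction to a fence}\label{sec:fence}

\begin{definition}
Let $n\geq2$. Draw $n$ horizontal \emph{wires} in $[0,1]\times\R/\Z$ at heights $i/n$, and insert a sequence of vertical bridges between neighboring wires. After the last bridge, let all wires rise by $\kappa/n$, for some $\kappa\in\Z$. Gluing the ends of the cylinder gives a graph in $\T$, called a \emph{fence} with \emph{twist} $\kappa$.
\end{definition}

For each polygon $N$ other than a point, we fix coordinates on $\T$, using $\mathrm{SL}_2(\Z)$, in which $N$ has no vertical side and has horizontal width at least two.

\begin{proposition}\label{prop:fence}
Let $\Gamma$ be a move-reduced graph without isolated vertices, with Newton polygon $N$.
\begin{enumerate}[label=\textup{(\alph*)}]
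\item If $N$ is not a point, then $\Gamma$ is move-equivalent to a fence.
\item If $N$ is a point and $\Gamma$ has a perfect matching, then $\Gamma$ is empty.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a graph in the class of $\Gamma$ and a simple closed curve isotopic to a vertical circle so that the number $n$ of their intersection points is minimal. Each of these points is passed once from left to right, so $n$ is at least the width of $N$. Cut $\T$ along the curve to get an annulus $\Ann$. All further moves take place inside $\Ann$.

\emph{Step 1: no strand is closed in $\Ann$.} Choose the graph and an arc $\delta$ joining the two boundary circles so that they meet as few times as possible. Cutting along $\delta$ gives a disk. By Lemma~\ref{lem:disk}(b), no strand in this disk has both ends on the same copy of $\delta$. So each strand in $\Ann$ crosses $\delta$ in one direction only. A closed strand would have to cross $\delta$, by Lemma~\ref{lem:disk}(a), and would then give a vertical side of $N$. Thus there is none. Moreover, the lift of a strand to the universal cover of $\Ann$ enters each copy of the disk at most once, so it repeats no vertex.

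\emph{Step 2: if $n\geq2$, then $\Gamma$ is move-equivalent to a fence.} Consider all ways of dividing $\Ann$, after moves, into a middle annulus $\Ann'$ and two collars, each collar consisting of $n$ wires with bridges. The number of bridges is at most $\frac12\sum_w(\deg w-2)$, and this sum over the vertices is invariant under moves. Choose a division with the most bridges. We claim:
\begin{itemize}
\item[$(*)$] A simple path in $\Ann'$ with both ends on the same boundary circle is neither a strand nor a union of initial segments of two strands.
\end{itemize}
Indeed, such a path cuts a disk off $\Ann'$. Enlarge this disk slightly, and let $I$ be its intersection with the boundary circle. Parts (b) and (c) of Lemma~\ref{lem:disk} give either a smaller $n$ or one more bridge.

Next, we show that a strand $P$ entering $\Ann'$ from the left repeats no vertex. Suppose that it does, and let $P'$ be its part up to the first repetition. Thus $P'$ is a simple path followed by a simple loop. By Lemma~\ref{lem:disk}(a), a simple loop traced by a strand cannot bound a disk, so it goes around $\Ann'$. Since $n\geq2$, another strand $Q$ enters from the left. Follow $Q$ until it first meets $P'$, itself, or the boundary. It cannot reach the right boundary, or close a loop around $\Ann'$, without meeting $P'$. If it returns to the left boundary or meets $P'$, we obtain a path forbidden by $(*)$. This is a contradiction.

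So the $n$ strands entering from the left are simple paths. By $(*)$, they end on the right and have no common vertices. The same holds for the strands entering from the right, and by Step 1 there are no others. Hence each vertex in $\Ann'$ is passed at most twice, and is therefore bivalent. The graph in $\Ann'$ thus consists of $n$ disjoint wires, and the whole graph is a fence. This proves (a).

\emph{Step 3: proof of \textup{(b)}.} Suppose that $N$ is a point. Every strand of a fence runs steadily to the right or to the left, and so has nonzero class. Hence $n\leq1$ by Step 2. If $n=0$, then $\Gamma$ is empty by Step 1. If $n=1$, then $\Ann$ contains exactly two strands. Each returns to the circle where it started, since all classes vanish. Together they form the only strand of $\Gamma$. By Step 1, its lift to $\R^2$ consists of two simple arcs in adjacent strips. The lift is therefore a simple closed curve, and has turning number $\pm1$.

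Now smooth every crossing of this strand in $\T$, respecting the orientation. This preserves the total turning number. It leaves one small circle around each vertex, with opposite orientations for the two colors. So the numbers of black and white vertices differ by one, and there is no perfect matching.
\end{proof}

\section{Affine permutations and averaging}\label{sec:avg}

\subsection{Background and notation}
Let $n\geq2$, and let $\Saff$ be the group of bijections $f:\Z\to\Z$ with $f(i+n)=f(i)+n$. It contains the shift $\Lambda:i\mapsto i+1$, and the elements $s_i$ that exchange $i+jn$ with $i+1+jn$ for all $j\in\Z$. The $s_i$ generate a Coxeter group $W$, which is the kernel of the homomorphism $\kappa(f):=\frac1n\sum_{i=1}^n(f(i)-i)$. The \emph{length} $\ell(f)$ is the number of pairs $i<j$ with $1\leq i\leq n$ and $f(i)>f(j)$. It equals the Coxeter length of $\Lambda^{-\kappa(f)}f$; see~\cite[Section~8.3]{BB}. Put $\sigma f:=\Lambda f\Lambda^{-1}$.

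Suppose that $f=wv$, where $\ell(f)=\ell(w)+\ell(v)$ and at least one of $v,w$ lies in $W$. Then $vw$ is called a \emph{cyclic shift} of $f$. We write $f\to f'$ if $f'$ is reached from $f$ by a possibly empty sequence of cyclic shifts. This relation is preserved by $\sigma$. A cyclic shift does not increase the length, and it can be reversed if it preserves the length. We also have
\begin{equation}\label{eq:sfs}
\ell(s_ifs_i)=\ell(f)\quad\Longrightarrow\quad f\to s_ifs_i.
\end{equation}
This is immediate if $fs_i$ or $s_if$ is shorter than $f$. If both are longer, then $f(i)<f(i+1)$ and $s_if(i)>s_if(i+1)$. So $f$ sends $i,i+1$ to $i+jn,i+1+jn$ for some $j$, and $s_ifs_i=f$.

To draw $f$, choose increasing \emph{heights} $(y_l)_{l\in\Z}$ with $y_{l+n}=y_l+1$, and join $(j,y_l)$ to $(j+1,y_{f(l)})$ by a segment for all $j,l\in\Z$. The resulting polygonal lines are the lifts of finitely many closed curves in $\T$, the \emph{curves of $f$}. The number of pairs of segments that cross in $\T$ is $\ell(f)$, and the total rise of the curves is
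\begin{equation}\label{eq:rise}
\sum_{l=1}^n(y_{f(l)}-y_l)=\kappa(f).
\end{equation}

Consider any closed curve in $\T$ of class $k(p,q)$, where $k\geq1$ and $(p,q)$ is primitive. Translation by $(p,q)$ permutes its lifts to $\R^2$ in orbits of size $k$. We call these orbits \emph{cables}.

A \emph{type} $\bal$ is a finite set of pairwise non-proportional vectors $e\in\Z_{>0}\times\Z$ whose first coordinates add up to $n$, together with a cyclic composition $\alpha^e$ of $|e|$ for each $e$. We say that $f$ \emph{has type $\bal$} if the following holds. Its curves have the classes $\alpha^e_i\,e/|e|$, one for each part. For each $e$, the cables of direction $e$ do not interleave on the line $x=0$, and their sizes, read upward, run periodically through $\alpha^e$. This property does not depend on the heights and is preserved by $\sigma$. The goal of this section is the following normal form.

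\begin{proposition}\label{prop:normal}
For each type $\bal$, one can choose $f_\bal\in\Saff$ of type $\bal$ so that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell(f_\bal)=L(\bal):=\sum_{\{e,e'\}}|\det(e,e')|+\exc(\bal)$;
\item $f_\bal\to\sigma^{\rot(\alpha^e)}f_\bal$ for every $e$;
\item every $f\in\Saff$ satisfies $f\to\sigma^cf_\bal$ for some $\bal$ and some $c\in\Z$.
\end{enumerate}
\end{proposition}

\subsection{Systems of curves}
Fix a type $\bal$, and write each $\alpha^e$ as its lexicographically maximal tuple. A \emph{system} $U$ consists of one sequence $u=u_{e,i}:\Z\to\R$ for each part $k=\alpha^e_i$, subject to
\[
u(j+a)=u(j)+b,\qquad\text{where } (p,q):=e/|e| \text{ and } (a,b):=k(p,q).
\]
The polygonal line through the points $(j,u(j))$ is a lift of a closed curve of class $(a,b)$. The values $u(0),\dots,u(a-1)$ of all the sequences are coordinates that identify the space of systems with $\R^n$. Let $\Sigma(U)$ be the sum of the coordinates.

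Call $U$ \emph{generic} if its coordinates are distinct modulo $1$. This excludes a locally finite family of hyperplanes, the \emph{walls}. For generic $U$, list the heights $y_l$ at which the lifts of its curves meet the line $x=0$, in increasing order. Shifting the numbering by one changes $y_1+\dots+y_n$ by one. So there is a unique numbering with
\begin{equation}\label{eq:norm}
y_1+\dots+y_n=\Sigma(U).
\end{equation}
With these heights, the curves of $U$ are the curves of a unique $f_U\in\Saff$. We note two consequences of~\eqref{eq:norm}.
\begin{enumerate}[label=(N\arabic*)]
\item The $y_l$ depend continuously on $U$, also across walls. So $f_U$ is locally constant, and when $U$ crosses a single wall, where $y_i=y_{i+1}$, it changes to $s_if_Us_i$.
\item If $U'$ has the same curves as $U$ and $\Sigma(U')=\Sigma(U)+c$, then $f_{U'}=\sigma^{-c}f_U$.
\end{enumerate}

Define the \emph{averaging map} $A$ on systems by
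\[
(Au)(j):=\tfrac23u(j)+\tfrac13u(j+1).
\]
The weights are unequal so that $A$ will be invertible.

\begin{lemma}\label{lem:shift}
If $U$ and $AU$ are generic, then $f_{AU}$ is a cyclic shift of $f_U$.
\end{lemma}

\begin{proof}
Let $f=f_U$, and let $(y_l)$ and $(y'_l)$ be the heights of $U$ and $AU$. There is $v\in\Saff$ such that the segment from $(0,y_l)$ to $(1,y_{f(l)})$ meets the line $x=\frac13$ at height $y'_{v(l)}$. The next height on the same lift of $AU$ is $y'_{vf(l)}$. Hence $f=wv$ and $f_{AU}=vw$, where $w:=fv^{-1}$. Two segments cross at most once, on one side of the line $x=\frac13$, so $\ell(f)=\ell(w)+\ell(v)$. Finally, $\sum_{l=1}^n(y'_{v(l)}-y_l)$ and $\Sigma(AU)-\Sigma(U)$ both equal one third of the total rise. By~\eqref{eq:norm}, we get $\sum_{l=1}^n(y'_{v(l)}-y'_l)=0$. So $v\in W$ by~\eqref{eq:rise}.
\end{proof}

\subsection{The first Fourier coefficient}
Each sequence in a system has a unique expansion
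\begin{equation}\label{eq:fourier}
u(j)=\frac{qj+h}{p}+\sum_{r=1}^{a-1}z_r\,\omega^{rj},\qquad \omega:=\exp(2\pi\sqrt{-1}/a),
\end{equation}
with $h\in\R$ and $z_{a-r}=\overline{z_r}$. We call $h$ the \emph{offset}. Translating a lift by $(x,y)\in\Z^2$ adds $py-qx$ to its offset. So the cables of the curve correspond bijectively to the offsets in $h+\Z$.

Let $\Omega$ be the set of systems such that $z_1\neq0$ for every sequence with $a\geq4$, and
\begin{equation}\label{eq:chamber}
h(u_{e,1})<h(u_{e,2})<\dots<h(u_{e,m})<h(u_{e,1})+1
\end{equation}
for every $e$, where $m$ is the number of parts of $\alpha^e$. It is obtained from a nonempty open convex set by removing finitely many affine subspaces of codimension two. Therefore, \emph{$\Omega$ is connected}.

The map $A$ adds $q/3$ to $h$, and multiplies $z_r$ by $\zeta_r:=(2+\omega^r)/3$. We have
\[
|\zeta_r|^2=\frac{5+4\cos(2\pi r/a)}{9}.
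\]
For $1\leq r\leq a-1$, this lies strictly between $0$ and $1$, and it is largest exactly for $r=1$ and $r=a-1$. In particular, $A$ is an affine bijection that preserves $\Omega$.

\begin{lemma}\label{lem:count}
Let $K\subset\Omega$ be compact. If $t$ is large enough, then for every generic $U\in A^tK$, the permutation $f_U$ has type $\bal$ and length $L(\bal)$.
\end{lemma}

\begin{proof}
As $t\to\infty$, all $z_r$ tend to zero uniformly on $K$. So each lift is close to its line $py-qx=h$, and the slopes of its segments are close to $q/p$. We count three kinds of crossings.

Two lifts of different directions cross exactly once, because all segments of one are steeper than all segments of the other. For curves of independent classes $v,v'$, the pairs of lifts modulo translation are indexed by $\Z^2/(\Z v+\Z v')$. So these curves cross $|\det(v,v')|$ times in $\T$. In total, this gives $\sum_{\{e,e'\}}|\det(e,e')|$ crossings.

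Distinct cables of the same direction do not meet, because the differences of their offsets are preserved by $A$ and are bounded away from zero on $K$. The cables are ordered by their offsets, so $f_U$ has type $\bal$ by~\eqref{eq:chamber}.

It remains to count crossings within a cable. For $1\leq s\leq k-1$, compare the lift $u$ with its translate by $-s(p,q)$. Their difference is
\[
D(j):=u(j+sp)-sq-u(j)=\sum_{r=1}^{a-1}z_r(\omega^{rsp}-1)\,\omega^{rj}.
\]
We claim that $D$ changes sign exactly twice in each period of length $a$. It has mean zero, and it never vanishes since $U$ is generic. This proves the claim for $a\leq3$. For $a\geq4$, the terms $r=1$ and $r=a-1$ dominate, since $\omega^{sp}\neq1$ and $|z_1|$ is bounded below on $K$. So a positive multiple of $D(j)$ equals $\cos(\theta+2\pi j/a)$ for some $\theta$, up to an error that tends to zero uniformly on $K$. Once the error is less than $\sin(\pi/a)$, the sign of $D(j)$ is that of the cosine, except possibly for one $j$ next to each zero of the cosine. The claim follows.

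Thus the lift $u$ crosses the rest of its cable $2(k-1)$ times per period. This counts each self-crossing of the curve in $\T$ twice. So the curve has $k-1$ self-crossings, and these add up to $\exc(\bal)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:normal}}
Call $U\in\Omega$ \emph{good} if $A^tU$ is generic for all $t\geq0$. This excludes countably many hyperplanes, so good systems are dense in $\Omega$. Choose a good $U_0$. After replacing it by a high iterate, we may assume by Lemma~\ref{lem:count} that $f_{A^tU_0}$ has type $\bal$ and length $L(\bal)$ for all $t\geq0$. Set $f_\bal:=f_{U_0}$. Then (a) holds. We claim that
\begin{equation}\label{eq:all}
f_U\to f_\bal\qquad\text{for every generic $U$ in the closure of $\Omega$.}
\end{equation}
By (N1), we may assume that $U$ is good. Choose a connected open set $O$ that contains $U$ and $U_0$ and has compact closure in $\Omega$. Take $t$ as in Lemma~\ref{lem:count} for $K=\overline O$. In the connected open set $A^tO$, join $A^tU$ to $A^tU_0$ by a path that crosses finitely many walls, one at a time. The length equals $L(\bal)$ at every generic point of the path. So (N1) and~\eqref{eq:sfs} give the middle arrow in
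\[
f_U\to f_{A^tU}\to f_{A^tU_0}\to f_{U_0}.
\]
The first arrow comes from Lemma~\ref{lem:shift}. So does the last one, because the shifts from $f_{U_0}$ to $f_{A^tU_0}$ preserve length and can be reversed. This proves~\eqref{eq:all}.

(b) Suppose that the shortest repeating block of $\alpha^e$ has $\tau$ parts. In $U_0$, replace each of $u_{e,1},\dots,u_{e,\tau}$ by a lift of the same curve with offset larger by one, and move these $\tau$ sequences to the end of the list. We get a generic system $U'\in\Omega$ with the same curves. By~\eqref{eq:fourier}, raising an offset by one raises $\Sigma$ by $a/p=k$. So $\Sigma(U')=\Sigma(U_0)+\rot(\alpha^e)$. By (N2) and~\eqref{eq:all}, we have $\sigma^{-\rot(\alpha^e)}f_\bal\to f_\bal$, which is equivalent to (b).

(c) Draw the curves of $f$. Order the curves of each direction cyclically by their offsets modulo $1$, breaking ties arbitrarily. This defines a type $\bal$. Choose lifts that satisfy~\eqref{eq:chamber} with weak inequalities. They form a generic system $U$ in the closure of $\Omega$. The permutations $f$ and $f_U$ differ only in the numbering of the heights, so $f=\sigma^cf_U$ for some $c$. Now apply~\eqref{eq:all}.\qed

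\section{From affine permutations back to graphs}\label{sec:proofs}

\subsection{Fences and words}\label{sec:words}
Lift a fence to the strip $[0,1]\times\R$. Its rightward strands join $(0,i/n)$ to $(1,f(i)/n)$, and its leftward strands join $(1,g(i)/n)$ to $(0,i/n)$, for some $f,g\in\Saff$. The rightward strands in $\T$ are homotopic to the curves of $f$, and the leftward ones to the reversed curves of $g$.

Label a bridge between wires $i$ and $i+1$ by $s_i$ if its lower end is white, and by $\bar s_i$ otherwise. A bridge $s_i$ exchanges two rightward strands, and a bridge $\bar s_i$ exchanges two leftward strands. So if the twist is $\kappa$, then the unbarred bridges, read from right to left, spell $\Lambda^{-\kappa}f$. Likewise, the barred ones spell $\Lambda^{-\kappa}g$.

The following local facts are standard~\cite[Appendix~D]{FM}. Any $s_i$ can be moved past any $\bar s_j$. This is a square move if they join the wires across the same gap, and otherwise it needs only (M2) or an isotopy. Within each alphabet, the commutation relations of $W$ are isotopies, and the braid relations are square moves combined with (M2). Two equal adjacent letters contract to a bigon.

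We combine these facts with the Matsumoto--Tits word property~\cite[Theorem~3.3.1]{BB}. It states that commutation and braid relations connect any two reduced words of an element of $W$, and transform any non-reduced word into one with two equal adjacent letters. Consequently, for $f,g\in\Saff$ with $\kappa(f)=\kappa(g)$, the fence $\Gamma(f,g)$ built from reduced words is well defined up to moves. Moreover, every move-reduced fence with permutations $f,g$ is move-equivalent to $\Gamma(f,g)$. A vertical translation gives
\begin{equation}\label{eq:translate}
\Gamma(\sigma f,\sigma g)\sim\Gamma(f,g).
\end{equation}

\begin{lemma}\label{lem:slide}
If $\Gamma(f,g)$ is move-reduced, $f\to f'$, and $g\to g'$, then $\Gamma(f,g)\sim\Gamma(f',g')$.
\end{lemma}

\begin{proof}
By symmetry and induction, it suffices to treat one cyclic shift from $f=wv$ to $vw$. Suppose that $v\in W$. Arrange the fence so that its leftmost bridges are unbarred and spell $v$. Slide them leftward along the wires, across the line $x=0$ and through the twist. The result is a move-reduced fence with permutations $vw,g$. If $w\in W$, slide the bridges of $w$ rightward instead.
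\end{proof}

\subsection{A normal form for graphs}
Suppose that no strand of a graph $\Gamma$ has a nonzero vertical class. Then
\begin{equation}\label{eq:Phi}
\Phi(\Nw(\Gamma))=\sum_{\{S,S'\}}\bigl|\det([S],[S'])\bigr|+\sum_{[S]\neq0}\bigl(|[S]|-1\bigr),
\end{equation}
where the first sum is over the pairs whose classes both point right or both point left. To see that this sum is $2\Area(N)$, cut $N$ along the segment from its leftmost to its rightmost vertex. If the lower boundary consists of the classes $v_1,v_2,\dots$ in this order, then triangulating from the leftmost vertex shows that twice the area of the lower piece is $\sum_j\det(v_1+\dots+v_{j-1},v_j)$. The upper piece is similar.

Let $\Ns=(N,\bal)$ be strongly decorated, with $N$ not a point, and let $\Nw$ be obtained by forgetting the cyclic orders. Use the coordinates fixed in Section~\ref{sec:fence}. The sides pointing right, with their compositions, form a type $\bal^+$. The negatives of the other sides, with their compositions reversed, form a type $\bal^-$. The vectors of the two types have the same sum, so we may define
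\[
\Gamma_c(\Ns):=\Gamma(\sigma^cf_{\bal^+},\,f_{\bal^-}),\qquad c\in\Z.
\]
The weakly decorated Newton polygon of this fence is $\Nw$.

For any graph, let $\phi(\Gamma)$ be the number of edges minus the number of vertices. It is invariant under moves, and for a fence it is the number of bridges. By Proposition~\ref{prop:normal}(a) and~\eqref{eq:Phi},
\begin{equation}\label{eq:phi_normal}
\phi(\Gamma_c(\Ns))=L(\bal^+)+L(\bal^-)=\Phi(\Nw).
\end{equation}

\begin{proposition}\label{prop:list}
Let $\Gamma$ be move-reduced without isolated vertices, and suppose that its Newton polygon $N$ is not a point. Then $\Gamma\sim\Gamma_c(N,\bal)$ for some $\bal$ and $c$. In particular, $\phi(\Gamma)=\Phi(\Nw(\Gamma))$, and all strands of $\Gamma$ have nonzero classes.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:fence}, we have $\Gamma\sim\Gamma(f,g)$ for some $f,g$. Apply Proposition~\ref{prop:normal}(c) to $f$ and to $g$, and then use Lemma~\ref{lem:slide} and~\eqref{eq:translate}.
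\end{proof}

\begin{example}
Let $N$ have sides $\pm(4,0)$, both decorated by $(2,2)$, so that $d(\bal)=2$. Then $n=4$ and $f_{\bal^\pm}=s_1s_3$. The fence $\Gamma_0=\Gamma(s_1s_3,s_1s_3)$ has two components, whereas $\Gamma_1=\Gamma(s_2s_4,s_1s_3)$ is connected. These are the two classes of~\cite[Example~1.10]{GG}.
\end{example}

\subsection{Proof of Theorem~\ref{thm:red}}
Call a graph \emph{trim} if it has no leaves and no contractible components. Moves preserve this property. Each face of a nonempty trim graph is a disk or an annulus, since any other face would surround a contractible component. So by Euler's formula, a trim graph has exactly $\phi(\Gamma)$ contractible faces.

Deleting an edge \emph{uncrosses} the two passages through it. If they belong to different strands, then these strands merge. If they belong to one strand, then it splits into the two loops between the passages.

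\begin{lemma}\label{lem:delete}
Let $\Gamma$ be trim, and let $\eps$ be an edge whose component is not a cycle. Then there is a trim graph $\Gamma'$ with $\Nw(\Gamma')=\Nw(\Gamma\setminus\eps)$ and $\phi(\Gamma')<\phi(\Gamma)$.
\end{lemma}

\begin{proof}
Deleting $\eps$ lowers $\phi$ by one. No component of $\Gamma\setminus\eps$ is a tree, because $\Gamma$ has no leaves and the component of $\eps$ is not a cycle. So discarding the contractible components does not raise $\phi$, and it removes only strands of class zero. Now delete leaves one at a time, each with its edge. This changes neither $\phi$ nor the classes of the strands.
\end{proof}

\begin{lemma}\label{lem:bound}
A trim graph satisfies $\phi(\Gamma)\geq\Phi(\Nw(\Gamma))$. If equality holds, then $\Gamma$ is move-reduced.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is trim and not move-reduced. After moves, it has a bigon. The bigon is not a whole component, so after an uncontraction, one of its vertices is trivalent. Let $\eps$ be the third edge at that vertex. The strand that arrives along $\eps$ goes around the bigon and leaves along $\eps$. So deleting $\eps$ only splits off a loop of class zero; this is a version of Thurston's $1\to0$ move~\cite{Thu}. By Lemma~\ref{lem:delete}, some trim graph has the same $\Nw$ and a smaller $\phi$.

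Hence a trim graph that minimizes $\phi$ for a given $\Nw$ is move-reduced. If $N$ is not a point, the minimum is $\Phi(\Nw)$ by Proposition~\ref{prop:list}. If $N$ is a point, the minimum is $0=\Phi(\Nw)$, attained by the empty graph.
\end{proof}

Lemma~\ref{lem:bound} gives the ``if'' part of Theorem~\ref{thm:red}. Conversely, let $\Gamma$ be move-reduced with a perfect matching. It has no leaves or isolated vertices, so it is trim by Lemma~\ref{lem:disk}(a). We have $\phi(\Gamma)=\Phi(\Nw(\Gamma))$ by Proposition~\ref{prop:list} or Proposition~\ref{prop:fence}(b). This gives the ``only if'' part. The last assertion of the theorem is contained in the next lemma.

\begin{lemma}\label{lem:parallel}
Let $\Gamma$ be move-reduced with a perfect matching. Suppose that two passages of $e$-strands go through the same vertex. Then they belong to one strand, and they divide it into two loops whose classes are positive multiples of $e$.
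\end{lemma}

\begin{proof}
By~\eqref{eq:split}, we may assume that the passages cross at an edge $\eps$. Its component is not a cycle, since the two strands of a cycle have opposite classes. Lemmas~\ref{lem:delete} and~\ref{lem:bound} give
\[
\Phi(\Nw(\Gamma\setminus\eps))<\phi(\Gamma)=\Phi(\Nw(\Gamma)).
\]
Merging two $e$-strands would keep $N$ and raise the excess. So one strand, of class $v$, splits into loops of classes $v_1$ and $v_2$, where $v_1+v_2=v$.

Suppose that $v_1,v_2$ are linearly independent. Choose coordinates in which both point right and no strand is vertical. By the triangle inequality, the first sum in~\eqref{eq:Phi} grows by at least $|\det(v_1,v_2)|=|\det(v_1,v)|\geq|v|$. The second sum drops by at most $|v|-1$. So $\Phi$ grows, which is impossible.

Thus $v_1,v_2$ are multiples of $e$. If they are not both positive multiples, then one of them points along $v$ and is at least as long. In that case no term of~\eqref{eq:Phi} decreases, which is again impossible.
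\end{proof}

\subsection{The modular invariant}\label{sec:mu}
Let $\Gamma$ be a nonempty move-reduced graph with a perfect matching, and fix a side $e$. Consider two passages of lifted $e$-strands through one vertex in $\R^2$. By Lemma~\ref{lem:parallel}, they belong to lifts of one strand $S$ that differ by a translation $s\,e/|e|$ with $0<s<|[S]|$. These are distinct lifts in the same cable. Hence every lift is a simple curve, with a left and a right side, and distinct cables of $e$-strands are disjoint.

Any two lifts in one cable meet. Otherwise, some translation along $e$ would move a lift strictly to one side of itself, although a power of that translation preserves the lift. So the cables are connected, and they can be listed from right to left as $\dots,T_0,T_1,T_2,\dots$. Their sizes run periodically through $\alpha^e$. Number them so that the period starting at $T_1$ is lexicographically maximal. For a point $P\in\R^2$ off the strands, put
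\begin{equation}\label{eq:gamma}
\begin{split}
\gamma^e(P):=1&+\#\{\text{lifts in $T_1,T_2,\dots$ that have $P$ on their left}\}\\
&-\#\{\text{lifts in $T_0,T_{-1},\dots$ that have $P$ on their right}\}.
\end{split}
\end{equation}
This function equals $1$ between $T_0$ and $T_1$, and it grows by one across a lift from right to left. Modulo $|e|$, it is therefore the labeling of Section~\ref{sec:def_mu}. Another admissible numbering changes it by a multiple of $\rot(\alpha^e)$. To pass from a face to an adjacent one, we cross two strands in opposite directions, and both have nonzero classes. So $\sum_e\gamma^e$ takes the same value on all faces, and $\mu(\Gamma)$ is well defined.

A move changes the lifted strands by a homotopy inside the lifts of one disk. It does not change the side of a lifted strand on which a point outside these disks lies. So it preserves the order of the cables, and the value of~\eqref{eq:gamma} at such a point. Thus $\Ns(\Gamma)$ and $\mu(\Gamma)$ are invariant under moves.

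\subsection{Proof of Theorem~\ref{thm:eq}}
By Proposition~\ref{prop:fence}(b), we may ignore the polygon that is a point. Fix $\Ns=(N,\bal)$, and write $\Gamma_c=\Gamma_c(\Ns)$ and $d=d(\bal)$.

The wires of $\Gamma_c$ form disjoint non-contractible cycles that cover all vertices. These cycles are even, so $\Gamma_c$ has a perfect matching. It is trim, so it is move-reduced by~\eqref{eq:phi_normal} and Lemma~\ref{lem:bound}. Each lifted strand meets the line $x=0$ once, so the order of the cables can be read on that line. The order from right to left goes upward for rightward strands, and downward for leftward ones. Since $\sigma^cf_{\bal^+}$ and $f_{\bal^-}$ have types $\bal^+$ and $\bal^-$, we get $\Ns(\Gamma_c)=\Ns$.

Evaluate~\eqref{eq:gamma} at a point $P$ on the line $x=0$, midway between two wires. When $c$ increases by one, every rightward lift moves up by one wire on this line, keeping its place in the list of cables. The leftward lifts stay where they are. So exactly one lift passes $P$, and $P$ goes from its left to its right. Therefore,
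\begin{equation}\label{eq:mu_c}
\mu(\Gamma_c)=\mu(\Gamma_0)-c\quad\text{in }\Z/d\Z.
\end{equation}

On the other hand, Proposition~\ref{prop:normal}(b), Lemma~\ref{lem:slide} and~\eqref{eq:translate} give $\Gamma_c\sim\Gamma_{c+\rot(\alpha^e)}$ for every $c$ and every side $e$. So the class of $\Gamma_c$ depends only on $c$ modulo $d$. By~\eqref{eq:mu_c}, the graphs $\Gamma_c(\Ns)$ form exactly $d$ classes, one for each value of $\mu$. By Proposition~\ref{prop:list} and the invariance of $\Ns$, every move-reduced graph with a perfect matching and polygon $\Ns$ lies in one of these classes.\qed

\end{document}
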